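\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{\underline{Pic}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Kb}{{\bar K}}

\title{Mordell-Weil Groups of Linear Systems by Galois Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
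In this paper, we give a short proof of Woolf's theorem that the Picard group of a smooth complex projective variety surjects onto the Mordell-Weil group of any basepoint-free linear system whose members are integral outside codimension two. The proof consists of two applications of Hilbert's Theorem 90 to a single generic pencil. It also yields Woolf's description of the sections of the Hitchin fibration.
\end{abstract}

\maketitle

\section{Introduction}

Let $|D|$ be a basepoint-free linear system on a smooth projective variety $X$, and let $\sD \to |D|$ be its universal divisor. The \emph{Mordell-Weil group} of $|D|$ is the group of rational sections of the relative Picard scheme, which we form over the locus of smooth members. The evident way to produce such a section is to restrict one line bundle on $X$ to every member. Asking whether there are any others is the analogue for linear systems of the strong Franchetta conjecture on the generic curve, a theorem of Mestrano \cite{mestrano} and Kouvidakis \cite{kouvidakis}. Woolf gave the following answer \cite{woolf14}, \cite[Theorem 1.1]{woolf}.

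\begin{theorem}[Woolf]\label{main}
Suppose that $|D|$ is a basepoint-free linear system on a smooth complex projective variety $X$, and that its non-integral members form a subset of codimension at least two. Then every element of the Mordell-Weil group of $|D|$ is induced by a line bundle on $X$.
\end{theorem}

Woolf's proof has two stages. The first shows that the value of a section at a general member extends to $X$. It uses Tsen's theorem on a general pencil, the fact that Brauer groups are torsion, and a saturation argument in the Picard group of a blowup. The second shows that one extension serves for all members. It uses the theorem of the base, a Hilbert scheme argument for the rigidity of subgroups of $\Pic^0(X)$, and the constancy of rational maps from projective space to an abelian variety. More recently, Koll\'ar and Sacc\`a \cite[Proposition 9]{ks} described the sections of degree zero when $X$ is a surface with $h^1(\cO_X)=0$ and the members are irreducible and nodal in codimension one. They use the Shioda-Tate isomorphism and the monodromy of the base points of a pencil.

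We keep Woolf's idea of applying Tsen's theorem to a pencil, but we take the \emph{generic} pencil through a fixed member, over its own field of definition $k$. Its generic member is the generic member of $|D|$, so there is no second stage. Its total space has a $k$-point, because $X$ has a complex point, and this replaces the analysis of the base locus. What remains is one elementary descent lemma, used twice. In particular, we need neither residues and purity for Brauer groups nor the vanishing of $\Br(\bP^N)$. Even Tsen's theorem can be avoided when $\dim |D| \geq 2$ (Remark \ref{notsen}).

The descent lemma is classical. So is the device of descending to $k(t)$ by way of $\kb(t)$, which we borrow from Faddeev's computation of $\Br(k(t))$; see \cite[\S 6.4]{gs}.

The same proof allows a hyperplane of non-integral members. This is the situation for spectral curves, so we also recover \cite[Theorem 1.2]{woolf}.

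\begin{theorem}[Woolf]\label{hitchin}
Let $\Sigma$ be a smooth complex projective curve of genus $g \geq 2$, and let $r \geq 2$ with $(g,r) \neq (2,2)$. Each rational section of the Hitchin fibration for Higgs bundles of rank $r$ and any given degree is obtained by pulling back a fixed line bundle from $\Sigma$ to the spectral curves.
\end{theorem}

All fields have characteristic zero. Linear systems need not be complete.

\section{Relative Picard Varieties}

In this section, we recall two facts about generic fibers and prove the descent lemma. Our references are \cite{kleiman} for Picard schemes and \cite[Chapter X]{serre} for Galois cohomology.

Consider a smooth projective family with geometrically integral fibers over a variety with function field $K$, and let $Y$ be its generic fiber. A rational section of the relative Picard scheme is the same as a $K$-point of $\Pic(Y/K)$. For any extension $F/K$, the natural map $\pic(Y_F) \to \Pic(Y/K)(F)$ is injective, and it is bijective if $F$ is algebraically closed \cite[\S 2 and Theorem 4.8]{kleiman}. We may therefore work entirely inside $\pic(Y_\Kb)$. The groups $\pic(Y_F)$ for $K \subset F \subset \Kb$ are subgroups of it, and a rational section is an element fixed by $\Gal(\Kb/K)$.

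\begin{lemma}\label{restrict}
Let $W \to S$ be a dominant morphism of integral varieties with $W$ smooth, and let $W_\eta$ be its generic fiber. Then $\pic(W) \to \pic(W_\eta)$ is surjective, and its kernel is generated by the prime divisors which do not dominate $S$.
\end{lemma}

\begin{proof}
The regular schemes $W$ and $W_\eta$ have the same function field, and the prime divisors of $W_\eta$ correspond to those of $W$ which dominate $S$.
\end{proof}

Let $E/F$ be a finite Galois extension with group $G$. Hilbert's Theorem 90 says that $H^1(G,E^*)=0$. Tsen's theorem implies that $H^2(G,E^*)=0$ if $F$ is the function field of a curve over an algebraically closed field.

\begin{lemma}\label{descent}
Let $V$ be a smooth geometrically integral variety over a field $F$, such that every invertible regular function on $V_{\bar F}$ is constant. Assume that either
\begin{enumerate}
\item[(a)] $F$ is the function field of a curve over an algebraically closed field, or
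\item[(b)] $V$ has an $F$-point $p$.
\end{enumerate}
Then every Galois-invariant class in $\pic(V_{\bar F})$ comes from $\pic(V)$.
\end{lemma}

\begin{proof}
Represent the class by a divisor $\Delta$. In case (b), subtract the divisor of a local equation at $p$, so that $\Delta$ and its conjugates avoid $p$. The finitely many conjugates of $\Delta$ are linearly equivalent to $\Delta$. Choose a finite Galois extension $E/F$, with group $G$, over which $\Delta$ and these equivalences are defined, and write
\[ g\Delta-\Delta=\dv(f_g), \qquad g \in G, \quad f_g \in E(V)^*. \]
The functions $c_{g,h}=f_g \cdot g(f_h)/f_{gh}$ have no zeros or poles, so they lie in $E^*$.

We can rescale the $f_g$ by elements of $E^*$ so that every $c_{g,h}$ is $1$. In case (a), this is because $c$ is a $2$-cocycle and $H^2(G,E^*)=0$. In case (b), scale so that $f_g(p)=1$ for all $g$, and evaluate $c_{g,h}$ at $p$.

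Now Hilbert's Theorem 90 for $E(V)/F(V)$ gives $u \in E(V)^*$ with $f_g=g(u)/u$ for all $g$. The divisor $\Delta-\dv(u)$ is $G$-invariant, so it is an integer combination of sums over $G$-orbits of prime divisors. Each such sum is the pullback of a prime divisor on $V$.
\end{proof}

\section{A Counterexample}

Some condition on the non-integral members is needed. We recall \cite[Example 3.1]{woolf} in order to point out what the condition does in our proof.

\begin{example}
Assigning to each smooth plane conic the class of a point defines a rational section of degree one. No line bundle on $\bP^2$ induces it, by parity. Now blow up the four base points of a general pencil of conics. The four exceptional curves all restrict to the class of a point on the generic fiber, but no two are linearly equivalent modulo the class of a fiber. Their differences involve components of the three reducible conics. Thus a class on the generic fiber has no preferred extension to the total space. The only purpose of the codimension hypothesis is to remove this ambiguity, so that the extension of a Galois-invariant class is again invariant.
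\end{example}

\section{Proof of the Franchetta Conjecture for Linear Systems}

Let $X$ and $|D| \cong \bP^N$ be as in Theorem \ref{main}. A general member is integral, hence nonempty, and there are no base points, so $N \geq 1$. The universal divisor $\sD$ is a $\bP^{N-1}$-bundle over $X$, and is therefore smooth and integral. Write $K$ for the function field of $|D|$ and $Y$ for the generic fiber of $\sD \to |D|$. By generic smoothness, $Y$ is smooth over $K$.

Let $T \subset |D|$ be the closure of the set of non-integral members. The scheme-theoretic points of $|D|$ whose fibers are not geometrically integral form a constructible set \cite[9.7.7]{ega}. Its closed points lie in $T$, so the whole set lies in $T$. In particular, $Y$ is geometrically integral.

We start, as Woolf does \cite[Lemma 4.1]{woolf}, with the weak form of the theorem.

\begin{lemma}\label{weak}
The restriction map $\pic(X) \to \pic(Y)$ is surjective.
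\end{lemma}

\begin{proof}
By Lemma \ref{restrict}, $\pic(\sD)$ surjects onto $\pic(Y)$. The Picard group of the projective bundle $\sD \to X$ is generated by $\pic(X)$ and the pullback of $\cO_{|D|}(1)$, and the latter is trivial on $Y$.
\end{proof}

It remains to show that every rational section lies in $\pic(Y)$. Fix any member $D_0$, and choose a basis $s_0,\dots,s_N$ for the sections defining $|D|$, with $D_0=\{s_0=0\}$. Write the equation of the generic member as $s+ts_0=0$, where
\[ s=s_1+a_2s_2+\dots+a_Ns_N, \qquad k=\C(a_2,\dots,a_N), \qquad K=k(t). \]
The line $\bA^1_k$ with coordinate $t$ is the generic fiber of the projection
\[ \rho:|D| \setminus \{D_0\} \to \bP^{N-1} \]
from $D_0$. Restricting $\sD$ to this line gives an affine pencil
\[ Z=\{s+ts_0=0\} \subset X_k \times_k \bA^1_k. \]
The generic fiber of $Z \to \bA^1_k$ is $Y$.

\begin{proposition}\label{pencil}
The $k$-scheme $Z$ satisfies the hypotheses of Lemma \ref{descent}(b), and restriction is a $\Gal(\kb/k)$-equivariant isomorphism
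\[ \pic(Z_\kb) \xrightarrow{\ \sim\ } \pic(Y_{\kb(t)}). \]
\end{proposition}

\begin{proof}
Since $\dim T \leq N-2$, the set $T$ misses the generic fiber of $\rho$. Hence every fiber of the proper map $Z_\kb \to \bA^1_\kb$ is integral, and in particular $Z_\kb$ is connected. Also, $Z$ is smooth over $k$, being the generic fiber of a map from an open subset of $\sD$ to $\bP^{N-1}$. So $Z$ is geometrically integral.

An invertible function on $Z_\kb$ is constant on the projective generic fiber, so it lies in $\kb(t)$. It has no zeros or poles on $\bA^1_\kb$, so it lies in $\kb$. Any complex point $x$ of $X \setminus D_0$ gives the $k$-point $(x,-s(x)/s_0(x))$ of $Z$.

Finally, a prime divisor of $Z_\kb$ which does not dominate $\bA^1_\kb$ lies in the fiber over some $\lambda \in \kb$. That fiber is integral, so the divisor equals $\dv(t-\lambda)$. Restriction is therefore an isomorphism by Lemma \ref{restrict}. It is equivariant because $Y \to Z$ is a morphism over $k$.
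\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
View a rational section as a class $\sigma \in \pic(Y_\Kb)$ fixed by $\Gal(\Kb/K)$. We descend it along the tower
\[ K=k(t) \subset \kb(t) \subset \Kb. \]
By Lemma \ref{descent}(a), $\sigma$ lies in the subgroup $\pic(Y_{\kb(t)})$, where it is fixed by $\Gal(\kb(t)/K)=\Gal(\kb/k)$. By Proposition \ref{pencil}, it is the restriction of a Galois-invariant class on $Z_\kb$. By Lemma \ref{descent}(b), that class comes from a line bundle on $Z$. Restricting this line bundle to $Y$ shows that $\sigma \in \pic(Y)$. By Lemma \ref{weak}, $\sigma$ comes from $X$.
\end{proof}

\begin{remark}\label{notsen}
If $N \geq 2$, then $s$ and $s_0$ have a common zero in $X(\kb)$. Otherwise $\cO(D)$ would be trivial on the integral divisor $\{s=0\} \subset X_\kb$, and the restriction sequence would give $h^0(\cO(D)) \leq 2$. A common zero gives a $\kb(t)$-point of $Y$, so the first descent also follows from Lemma \ref{descent}(b). In this case Hilbert's Theorem 90 is the only input from Galois cohomology.
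\end{remark}

The freedom to choose $D_0$ gives a little more. The next statement contains \cite[Corollary 4.5]{woolf}, and drops the conditions imposed there on the singularities of the non-integral member of a general pencil.

\begin{corollary}\label{hyperplane}
The conclusion of Theorem \ref{main} holds for any basepoint-free linear system on $X$ whose non-integral members lie in the union of a hyperplane and a closed subset of codimension at least two.
\end{corollary}

\begin{proof}
Choose $D_0$ in the hyperplane. The hyperplane then does not dominate $\bP^{N-1}$ under $\rho$, so $T$ again misses the generic fiber of $\rho$. This is the only property of $T$ that we used.
\end{proof}

\section{Higgs Bundles}

In this section, we deduce Theorem \ref{hitchin} from Corollary \ref{hyperplane}, following the compactification and the dimension count of \cite[\S 5]{woolf}.

A Higgs bundle on $\Sigma$ is a vector bundle $E$ with a map $E \to E \otimes K_\Sigma$. The Hitchin fibration sends a semistable Higgs bundle of rank $r$ to its characteristic polynomial $y^r+b_1y^{r-1}+\dots+b_r$, regarded as a point of
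\[ B(r)=\bigoplus_{i=1}^r H^0(\Sigma,K_\Sigma^{i}). \]
By Riemann-Roch, $\dim B(r)=r^2(g-1)+1$. The polynomial cuts out the \emph{spectral curve} in $T^*\Sigma$. Over the locus of smooth integral spectral curves, pushing line bundles forward to $\Sigma$ identifies a component of the relative Picard scheme with the Hitchin fibration in a given degree \cite[\S 3]{bnr}.

\begin{proof}[Proof of Theorem \ref{hitchin}]
Let $X$ be the ruled surface obtained by adding a section at infinity to $T^*\Sigma$. Let $y$ and $z$ be equations for the zero section and the section at infinity. The curves
\[ b_0y^r+b_1y^{r-1}z+\dots+b_rz^r=0, \qquad b_i \in H^0(\Sigma,K_\Sigma^i), \]
form a linear system on $X$. It is basepoint-free, because $y$ and $z$ have no common zero and $K_\Sigma^r$ is globally generated. The complement of the hyperplane $b_0=0$ is $B(r)$.

A spectral curve is finite and flat over $\Sigma$, so if it is not integral, its polynomial factors over $\C(\Sigma)$. The monic factors have regular coefficients, since $\Sigma$ is normal. The non-integral spectral curves therefore lie in the images of the multiplication maps $B(r_1) \times B(r_2) \to B(r)$ with $r_1+r_2=r$ and $r_1,r_2 \geq 1$. These images have codimension at least
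\[ 2r_1r_2(g-1)-1, \]
which is at least $3$ because $(g,r) \neq (2,2)$.

By Corollary \ref{hyperplane}, every rational section is induced by a line bundle on $X$. The spectral curves lie in $T^*\Sigma$, and every line bundle on $T^*\Sigma$ is pulled back from $\Sigma$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bnr}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{gs}
P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{kleiman}
S.~L. Kleiman, \emph{The Picard scheme}, in Fundamental Algebraic Geometry, Amer. Math. Soc., 2005. Numbering as in arXiv:math/0504020.

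\bibitem{ks}
J.~Koll\'ar and G.~Sacc\`a, \emph{Sections of Jacobian fibrations over lines}, arXiv:2508.09819 (2025).

\bibitem{kouvidakis}
A.~Kouvidakis, \emph{The Picard group of the universal Picard varieties over the moduli space of curves}, J. Differential Geom. \textbf{34} (1991), 839--850.

\bibitem{mestrano}
N.~Mestrano, \emph{Conjecture de Franchetta forte}, Invent. Math. \textbf{87} (1987), 365--376.

\bibitem{serre}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{woolf14}
M.~Woolf, \emph{Strong Franchetta conjecture for linear systems}, arXiv:1402.2128 (2014).

\bibitem{woolf}
M.~Woolf, \emph{Mordell-Weil groups of linear systems and the Hitchin fibration}, arXiv:1706.09515 (2017).

\end{thebibliography}

\end{document}
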